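\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{itemsep=0pt,topsep=2pt}

\newcommand{\defproblem}[2]{\begin{center}\fbox{\begin{minipage}{0.7\textwidth}#1\par\smallskip #2\end{minipage}}\end{center}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\minrot}[1]{\left\langle #1 \right\rangle}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Lynd}{\mathit{LynRank}}
\newcommand{\Rank}{\mathit{Rank}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\dB}{\mathit{dB}}
\newcommand{\Fall}{F_{\mathrm{all}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

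\title{Ranking and Unranking Lyndon Words and\\ Decoding Minimal de Bruijn Sequence in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the lexicographic rank of a Lyndon word of length $n$ over an alphabet of size $\sigma$ can be computed in $\Oh(n\log^2 n)$ time on the word RAM. The previous bound, due to Kociumaka, Radoszewski, and Rytter, was $\Oh(n^2\log\sigma)$. On the unit-cost RAM with integer division our algorithm takes $\Oh(n)$ time, which is optimal. The inverse problem also has a near-linear solution: we find the Lyndon word of a given rank in $\Oh(n\log^7 n+\log n\log\sigma)$ time on the word RAM, instead of $\Oh(n^3\log^2\sigma)$. The same bounds hold for necklaces, and for locating a word in, and accessing a symbol of, the lexicographically minimal de Bruijn sequence. All the algorithms are deterministic. Ranking is reduced to extracting one coefficient of a rational power series. Unranking is reduced to writing integers in a Parry numeration system, and it rests on a spectral gap that is uniform over all such systems.
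\end{abstract}

\section{Introduction}
Let $\Sigma=\{0,\ldots,\sigma-1\}$ be an alphabet with $\sigma\ge2$ letters. A word over $\Sigma$ is \emph{self-minimal}, or a \emph{necklace}, if none of its cyclic rotations is lexicographically smaller. If, in addition, it is not a power of a shorter word, then it is a \emph{Lyndon word}. For instance, $00101$ is a Lyndon word, $0101$ is a necklace but not a Lyndon word, and $0110$ is neither.

A cyclic word of length $\sigma^n$ that contains all words of length $n$ is a \emph{de Bruijn sequence of rank $n$}. We write $\dB_n$ for the lexicographically minimal one. By a theorem of Fredricksen and Maiorana~\cite{FM}, it is obtained by listing the necklaces of length $n$ in increasing order and replacing each of them with its primitive root. For $\sigma=2$ this gives, for example,
$$\dB_5=0\;00001\;00011\;00101\;00111\;01011\;01111\;1.$$

\paragraph{Problem definitions and previous results.}
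For $w\in\Sigma^n$, let $\Lynd(w)$ be the number of Lyndon words of length $n$ that do not exceed $w$. Let $\pos(w)\in\{1,\ldots,\sigma^n\}$ be the starting position of $w$ in the cyclic word $\dB_n$.

\defproblem{\textbf{Problem 1.} Ranking and unranking Lyndon words}{Given $w\in\Sigma^n$, find $\Lynd(w)$. Conversely, given $n$ and $k$, find the $k$-th smallest Lyndon word of length $n$.}

\defproblem{\textbf{Problem 2.} Decoding and accessing minimal de Bruijn sequence}{Given $w\in\Sigma^n$, find $\pos(w)$. Conversely, given $n$ and $k$, find the $k$-th symbol of $\dB_n$.}

\begin{example}
The above decomposition of $\dB_5$ shows that $\Lynd(00111)=4$ and $\pos(11001)=10$.
\end{example}

The first polynomial-time ranking algorithms were found independently by Kociumaka, Radoszewski, and Rytter~\cite{KRR} and by Kopparty, Kumar, and Saks~\cite{KKS}. The algorithms of~\cite{KRR} rank and decode in $\Oh(n^2\log\sigma)$ time on the word RAM and in $\Oh(n^2)$ time on the unit-cost RAM. Sawada and Williams~\cite{SW} matched the latter bound with a different algorithm. In these works the converse tasks are solved by binary search, at the price of a further factor $n\log\sigma$. To our knowledge these bounds have not been improved. The unit-cost bounds are the ones quoted in the recent paper~\cite{GIJS}, which extends decoding to bounded-weight de Bruijn sequences.

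\paragraph{Our model of computations.}
As in~\cite{KRR}, the main model is the \emph{word RAM} whose machine words can hold $n$ and $\sigma$. Shifts and arithmetic operations, including division, take constant time on machine words. An input word is stored one letter per cell, and a rank occupies $\Oh(n)$ cells. We also consider the \emph{unit-cost RAM}, in which addition, subtraction, multiplication, and division with remainder take constant time on arbitrary integers. We apply these operations only to integers of $\Oh(n\log(n\sigma))$ bits. A time bound refers to the word RAM unless stated otherwise.

\paragraph{Our results.}
We solve both directions of both problems in near-linear time (Theorems~\ref{thm:rank}, \ref{thm:unrank}, \ref{thm:decode}, and~\ref{thm:access}). The bounds for Lyndon words hold for necklaces as well.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
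\hline
Task & Model & Previous bound~\cite{KRR} & This paper\\
\hline
ranking, decoding $\dB_n$ & word RAM & $\Oh(n^2\log\sigma)$ & $\Oh(n\log^2n)$\\
ranking, decoding $\dB_n$ & unit-cost RAM & $\Oh(n^2)$ & $\Oh(n)$\\
unranking, accessing $\dB_n$ & word RAM & $\Oh(n^3\log^2\sigma)$ & $\Oh(n\log^7n+\log n\log\sigma)$\\
\hline
\end{tabular}
\end{center}
The unit-cost bound for ranking is optimal. On the word RAM we do not know whether the logarithmic factors are necessary. We do show that ranking contains radix conversion as a special case (Proposition~\ref{prop:radix}), and for word-sized digits the classical algorithm for that task also takes $\Oh(n\log^2n)$ time.

\paragraph{Related work.}
Our \emph{blocks} are, up to complementing the letters, the first-return cycles of the automaton of~\cite{KRR}. The numbers $T_k$ that count their concatenations, and the generating function of these numbers, are also used there. That algorithm computes all of $T_0,\ldots,T_n$, which may take $\Theta(n^2\log\sigma)$ bits, so we have to avoid this table. We use the Graeffe iteration of Bostan and Mori~\cite{BM}. Its analysis is an integer analogue of the idea behind the power series composition algorithm of Kinoshita and Li~\cite{KL}: each step halves the number of coefficients and doubles their size.

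The same combinatorial objects appear in the theory of $\beta$-expansions. Admissible words go back to Parry~\cite{Parry}, and the related numeration systems for integers were studied by Bertrand-Mathis~\cite{Bertrand}. Formula~\eqref{eq:zeta} below is a form of the zeta function of a $\beta$-shift~\cite{FLP}, or of a circular code~\cite{BPR}. The polynomial $R$ of Section~\ref{sec:num} and its zeros were studied by Flatto, Lagarias, and Poonen~\cite{FLP} and by Solomyak~\cite{Solomyak}. We prove everything that we need from this theory, including the quantitative zero-free region of Lemma~\ref{lem:gap}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} introduces admissible words and blocks. In Section~\ref{sec:comb} we express the rank through one coefficient of a power series, and in Section~\ref{sec:rank} we compute this coefficient. The next three sections deal with unranking. Section~\ref{sec:num} describes the numeration system attached to a word, Section~\ref{sec:greedy} converts integers to this system, and Section~\ref{sec:unrank} uses the conversion to double the known prefix of the sought word. Section~\ref{sec:db} treats the de Bruijn sequence.

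\section{Preliminaries}\label{sec:prelim}
We assume that $n\ge2$ and write $z=\sigma-1$ for the largest letter. The $i$-th letter of a word $w$ is $w_i$. We put $w[i,j]=w_i\cdots w_j$ and $w_{(i)}=w[1,i]$, with the convention that $w_i=0$ for $i>|w|$. Thus $w_{(i)}$ is defined, and has length $i$, for every $i\ge0$.

The \emph{class} of $w$ is the set of its cyclic rotations, and $\minrot{w}$ is the smallest of them. A word is \emph{self-maximal} if it is the largest one in its class. The \emph{primitive root} of $w$ is the shortest word of which $w$ is a power. Its length is the size of the class of $w$, and $w$ is \emph{primitive} if this size is $|w|$.

\begin{fact}[\cite{Duval,KMP}]\label{fct:basic}
Given $w\in\Sigma^n$, one can find $\minrot{w}$, a shift that turns $w$ into $\minrot{w}$, and the primitive root of $w$ in $\Oh(n)$ time.
\end{fact}

The \emph{complement} $\overline{w}$ is obtained from $w$ by replacing each letter $c$ with $z-c$. Complementation reverses the order of $\Sigma^n$, so it exchanges self-minimal and self-maximal words. We mostly work with the latter, because their letters can be used directly as digits.

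\begin{fact}\label{fct:trunc}
If $a\in\Sigma^n$ is self-maximal and $0\le i\le n$, then $a'=a_{(i)}0^{n-i}$ is self-maximal.
\end{fact}
\begin{proof}
A rotation $x$ of $a'$ is bounded letter by letter by a rotation of $a$. Hence $x\le a$ and $x_{(i)}\le a_{(i)}$. If the last inequality is strict, then $x<a'$. Otherwise $x=a'$, since both words have the same sum of letters.
\end{proof}

A word $v$ is \emph{$a$-admissible} if every suffix $s$ of $v$ satisfies $s\le a_{(|s|)}$. This property is preserved by taking factors of $v$ and by appending zeros to $v$. A word $a$ is \emph{self-admissible} if it is $a$-admissible. Self-maximal words are self-admissible, and so are prefixes of self-admissible words.

The \emph{blocks} of $a$ are the words $a_{(i-1)}c$ with $i\ge1$ and $0\le c<a_i$. There are exactly $a_i$ blocks of length $i$.

\begin{fact}\label{fct:blocks}
Let $a$ be self-admissible.
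\begin{enumerate}[label={(\alph*)}]
\item\label{it:start} A word $s$ starts with a block if and only if $s<a_{(|s|)}$. This block is unique.
\item\label{it:suffix} Every suffix of a block is a concatenation of blocks.
\item\label{it:parse} A word $v$ is $a$-admissible if and only if $v=b_1\cdots b_k\,a_{(i)}$ for some $k,i\ge0$ and blocks $b_1,\ldots,b_k$. This factorization is unique and can be found in $\Oh(|v|)$ time. Moreover, for a letter $c$, the word $vc$ is then $a$-admissible if and only if $c\le a_{i+1}$.
\end{enumerate}
\end{fact}
\begin{proof}
\ref{it:start} Such a block has to end at the first position where $s$ and $a_{(|s|)}$ differ.

\ref{it:suffix} A non-empty suffix $s=a[j+1,i-1]c$ of the block $a_{(i-1)}c$ satisfies $s<a[j+1,i]\le a_{(i-j)}$. So it starts with a block, and we apply induction to the rest of $s$.

\ref{it:parse} An $a$-admissible word $v$ either equals $a_{(|v|)}$ or starts with a unique block, which we cut off before continuing. Conversely, by~\ref{it:suffix}, each suffix of $b_1\cdots b_ka_{(i)}$ starts with a block or is a suffix of the $a$-admissible word $a_{(i)}$. Finally, $vc$ has the required form if $c\le a_{i+1}$, and otherwise its suffix $a_{(i)}c$ is too large.
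\end{proof}

The following lemma uses the usual rule for extending prefixes of necklaces; see~\cite{Duval}.

\begin{lemma}\label{lem:round}
Given $b\in\Sigma^n$, the largest self-admissible word $a\in\Sigma^n$ with $a\le b$ can be found in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
Let $u$ be non-empty and self-admissible. The word $uc$ is self-admissible if and only if $u[2,|u|]c$ is $u$-admissible. By Fact~\ref{fct:blocks}\ref{it:parse}, this means that $c\le u_{i+1}$, where $u_{(i)}$ ends the factorization of $u[2,|u|]$. After appending $c$, the index $i$ grows by one if $c=u_{i+1}$, and it drops to zero otherwise.

We copy the letters of $b$ as long as this rule permits. If some letter is too large, then from that point on we always append the largest permitted letter. The result is smaller than $b$, and it is the largest self-admissible extension of the copied prefix. Every word between the result and $b$ has this prefix.
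\end{proof}

\section{Combinatorics of Cyclic Tilings}\label{sec:comb}
For a self-admissible word $a$, we define
$$\CC_d(a)=\{x\in\Sigma^d:\text{ all rotations of $x$ are smaller than }a_{(d)}\}.$$
Let $T_k=T_k(a)$ be the number of sequences of blocks of total length $k$. Then $T_0=1$ and $T_k=\sum_{i=1}^k a_iT_{k-i}$ for $k\ge1$. In other words,
$$\sum_{k\ge0}T_kX^k=\frac1{1-A(X)},\qquad\text{where }A(X)=\sum_{i\ge1}a_iX^i.$$
Distinct sequences of blocks spell distinct words, so $T_k\le\sigma^k$.

A \emph{tiling} of a non-empty word $x$ is a partition of the two-sided infinite word $\cdots xxx\cdots$ into occurrences of blocks, which we call \emph{tiles}.

\begin{lemma}\label{lem:tiling}
A word $x\in\Sigma^d$ has at most one tiling. It has one if and only if $x\in\CC_d(a)$.
\end{lemma}
\begin{proof}
Suppose that a block starts at every position of $\cdots xxx\cdots$. By Fact~\ref{fct:blocks}, any two of these occurrences are disjoint or nested. Their lengths are bounded, so the maximal ones form a tiling. In any tiling, the tile that covers the first position of a maximal occurrence $J$ lies within $J$. It therefore starts where $J$ does, and so it equals $J$. Hence the tiling is unique.

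The supposition holds if $x\in\CC_d(a)$, by Fact~\ref{fct:blocks}\ref{it:start}. It also holds if $x$ has a tiling, by Fact~\ref{fct:blocks}\ref{it:suffix}. In that case the tiling, being unique, is invariant under the shift by $d$. So no tile is longer than $d$, and every rotation of $x$ starts with a block. Thus $x\in\CC_d(a)$.
\end{proof}

To specify a word of $\CC_d(a)$, we choose the tile covering its first letter, the offset of that letter in the tile, and the remaining tiles of one period. Writing $[X^d]$ for the coefficient of $X^d$, we obtain
\begin{equation}\label{eq:zeta}
|\CC_d(a)|=\sum_{i=1}^d i\,a_i\,T_{d-i}=[X^d]\,\frac{XA'(X)}{1-A(X)}.
\end{equation}

We handle Lyndon words, necklaces, and the de Bruijn sequence together. To this end we give weights to the classes of $\Sigma^n$ in one of three ways. Each way comes with an arithmetic function $f$.
\begin{center}
\begin{tabular}{lll}
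\hline
Counted objects & Weight of a class of size $d$ & Function $f$\\
\hline
Lyndon words & $1$ if $d=n$, and $0$ otherwise & M\"obius function $\mu$\\
necklaces & $1$ & Euler function $\varphi$\\
all words (divided by $n$) & $d/n$ & $f(1)=1$, and $f(k)=0$ for $k>1$\\
\hline
\end{tabular}
\end{center}
In each case the weight equals $\frac dn\sum_{k\mid n/d}f(k)$. It lies in $[0,1]$, and it is $1$ for primitive words. Also, $f(1)=1$ and $\sum_{k\mid n}|f(k)|\le n$.

Fix one of the three weightings. Let $\wt(x)$ be the weight of the class of $x$. Let $F(a)$ be the total weight of the classes in $\CC_n(a)$, and let $\Fall$ be the total weight of all classes.

\begin{lemma}\label{lem:formula}
Let $D(X)=\sum_{d\mid n}f(\frac nd)X^{n-d}$. If $a$ is self-admissible, then
$$nF(a)=\sum_{d\mid n}f(\tfrac nd)\,|\CC_d(a)|=[X^n]\,\frac{XA'(X)D(X)}{1-A(X)}.$$
The last expression with $A(X)=\sigma X$ equals $\sum_{d\mid n}f(\frac nd)\sigma^d=n\Fall$.
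\end{lemma}
\begin{proof}
Let $\ell_m$ be the number of classes of primitive words in $\CC_m(a)$. A word has a tiling if and only if its primitive root has one. By Lemma~\ref{lem:tiling}, $\CC_d(a)$ thus contains $\ell_m$ classes of size $m$ for each $m\mid d$. Hence
$$\sum_{d\mid n}f(\tfrac nd)|\CC_d(a)|=\sum_{d\mid n}f(\tfrac nd)\sum_{m\mid d}m\ell_m=\sum_{m\mid n}\ell_m\cdot m\sum_{k\mid n/m}f(k)=nF(a).$$
The second equality of the lemma follows from~\eqref{eq:zeta}. The same calculation with $\Sigma^d$ in place of $\CC_d(a)$ gives $n\Fall$.
\end{proof}

\begin{example}\label{ex:rank}
Let $\sigma=2$, $w=001011$, and $a=\overline{w}=110100$. The blocks are $0$, $10$, and $1100$, and the numbers $T_0,\ldots,T_5$ are $1,1,2,3,6,10$. For $d=1,2,3,6$, formula~\eqref{eq:zeta} gives $|\CC_d(a)|=1,3,4,30$. So $F(a)=\frac16(30-4-3+1)=4$ of the nine Lyndon words of length $6$ are larger than $w$, and $\Lynd(w)=5$.
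\end{example}

Unranking will exploit the fact that, once a prefix of $a$ is fixed, $F(a)$ is almost linear in the other letters.

\begin{lemma}\label{lem:linear}
Let $a\in\Sigma^n$ be self-admissible and let $u=a_{(m)}$, where $1\le m\le n$. Then
$$F(a)=F(u)+\sum_{i=m+1}^n a_iT_{n-i}(u)+E,\qquad\text{where}\quad 0\le E\le\sum_{i,j>m}a_ia_j\sum_{\substack{k,k'\ge0\\k+k'=n-i-j}}T_k(a)T_{k'}(a).$$
\end{lemma}
\begin{proof}
Call a block of $a$ \emph{long} if its length exceeds $m$. The other blocks are exactly the blocks of $u$. We group the classes in $\CC_n(a)$ by the number of long tiles in a period of length $n$.

The classes with no long tile form $\CC_n(u)$. A class with one long tile is primitive, since a shorter period would repeat this tile. Such a class has weight $1$, and it corresponds to a unique long block followed by a sequence of blocks of $u$. This gives the second term. Every other class has weight at most $1$ and contains a word $bxb'x'$, where $b,b'$ are long blocks and $x,x'$ are concatenations of blocks of $a$.
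\end{proof}

\section{Ranking Lyndon Words in $\Oh(n\log^2n)$ Time}\label{sec:rank}
We rely on fast integer arithmetic.

\begin{fact}[\cite{SS}; see {\cite[Section~4.3.3]{Knuth}} and \cite{Furer}]\label{fct:mult}
For $2\le k=\Oh(n)$, integers of $k$ machine words can be multiplied, and divided with remainder, in $\Oh(k\log k)$ time.
\end{fact}

This is the cost of a Fourier transform of length $\Oh(k)$ whose entries have $\Oh(1)$ machine words; division reduces to multiplication by Newton's iteration. If the word size $W$ is at most $k$, the complex roots of unity can be prepared within this time. Otherwise one can transform modulo $2^{W'}+1$ for a suitable $W'=\Theta(W)$, where powers of two serve as the roots.

Let $\|P\|$ be the sum of the absolute values of the coefficients of a polynomial $P$. Note that $\|PQ\|\le\|P\|\,\|Q\|$.

\begin{lemma}\label{lem:coeff}
Let $1\le N\le n$. Let $P,Q\in\mathbb{Z}[X]$ have degree at most $N$, with $Q(0)=1$ and $\|P\|,\|Q\|\le H=(n\sigma)^{\Oh(1)}$. Then $[X^N]\,P/Q$ can be computed in $\Oh(N\log^2n)$ time on the word RAM and in $\Oh(N)$ time on the unit-cost RAM.
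\end{lemma}
\begin{proof}
Following~\cite{BM}, write
$$P(X)Q(-X)=P_0(X^2)+XP_1(X^2),\qquad Q(X)Q(-X)=\widetilde Q(X^2).$$
Then $\widetilde Q(0)=1$ and
$$[X^N]\,\frac{P}{Q}=[X^{\floor{N/2}}]\,\frac{P_{N\bmod2}}{\widetilde Q}.$$
We discard the terms of degree above $\floor{N/2}$ from the new numerator and denominator, and repeat. When the index reaches zero, we return the constant term of the numerator.

Number the steps by $k=0,\ldots,\floor{\log_2N}$. At the start of step $k$, both polynomials have degree at most $N/2^k$ and norm at most $H^{2^k}$. We multiply polynomials by evaluating them at an integer $Y>2H^{2^{k+1}}$, multiplying the values, and reading off the balanced base-$Y$ digits of the product. We can take $Y$ with $\Oh(2^k\log(n\sigma))$ bits. Hence in every step the integers involved have $\Oh(N\log(n\sigma))$ bits, that is, $\Oh(N)$ machine words.

On the word RAM we let $Y$ be a power of two. Packing and unpacking then take $\Oh(N)$ time, so a step takes $\Oh(N\log n)$ time by Fact~\ref{fct:mult}. On the unit-cost RAM we pack by Horner's rule, unpack by repeated division, and obtain the next $Y$ by squaring. Step $k$ then takes $\Oh(N/2^k)$ time, which sums up to $\Oh(N)$.
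\end{proof}

\begin{lemma}\label{lem:F}
The number $\Fall$, and the number $F(a)$ for a self-admissible word $a$ with $|a|\le n$, can be computed in $\Oh(n\log^2n)$ time on the word RAM and in $\Oh(n)$ time on the unit-cost RAM.
\end{lemma}
\begin{proof}
We factor $n$ by trial division and construct $D$ in $\Oh(n)$ time. We have $\|D\|\le n$ and $\|XA'\|\le n^2\sigma$. One multiplication, performed as in the previous proof, gives the numerator in Lemma~\ref{lem:formula}. We truncate it and apply Lemma~\ref{lem:coeff}. (Values of $F$ are stored as the integers $nF$.)
\end{proof}

For any $w\in\Sigma^n$, let $\Rank(w)$ be the total weight of the classes whose smallest member does not exceed $w$. For the first weighting this is $\Lynd(w)$, and for the second one it is the rank of $w$ among necklaces.

\begin{theorem}\label{thm:rank}
For every $w\in\Sigma^n$, the value $\Lynd(w)$, and more generally $\Rank(w)$ for each of the three weightings, can be computed in $\Oh(n\log^2n)$ time on the word RAM and in $\Oh(n)$ time on the unit-cost RAM.
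\end{theorem}
\begin{proof}
By complementation, $\Fall-\Rank(w)$ is the total weight of the self-maximal words smaller than $\overline{w}$. Let $a$ be the word that Lemma~\ref{lem:round} returns for $b=\overline{w}$. A self-maximal word smaller than $\overline{w}$ is self-admissible, so it does not exceed $a$. The weight in question is therefore $F(a)+\wt(a)$ if $a$ is self-maximal and $a\ne\overline{w}$, and it is $F(a)$ otherwise. We apply Fact~\ref{fct:basic} and Lemma~\ref{lem:F}.
\end{proof}

The unit-cost bound is optimal. Indeed, the words $0^{\lceil n/2\rceil}x1$ with $x\in\{0,1\}^{\floor{n/2}-1}$ are Lyndon words of distinct ranks, so every letter of $x$ has to be read. For the word RAM we have the following reduction.

\begin{proposition}\label{prop:radix}
Let $z=\sigma-1\ge2$, $v\in\{0,\ldots,z-1\}^m$, and $u=z0^{m-1}$. Then $\overline{u0^m}$ and $\overline{uv}$ are Lyndon words, and
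$$\Lynd(\overline{u0^m})-\Lynd(\overline{uv})=\sum_{j=1}^m v_jz^{m-j}.$$
\end{proposition}
\begin{proof}
In both words the first letter is smaller than all the others. For $n=2m$, the difference of their ranks is $F(uv)-F(u)$. In Lemma~\ref{lem:linear} we have $T_k(u)=z^k$, and $E=0$ because the sum bounding it is empty.
\end{proof}

Thus two rankings convert an $m$-digit number from base $z$ to binary. For word-sized $z$, the classical divide-and-conquer conversion~\cite[Section~1.7]{BZ}, combined with Fact~\ref{fct:mult}, takes $\Oh(m\log^2m)$ time. Theorem~\ref{thm:rank} matches this bound.

\section{Numeration-Theoretic Interpretation}\label{sec:num}
Binary search on top of Theorem~\ref{thm:rank} would still need quadratic time for unranking. Lemma~\ref{lem:linear} suggests a better approach: the letters that follow a known prefix $u$ are, approximately, the digits of an integer in the numeration system with place values $T_k(u)$.

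In this section and the next one we fix a self-admissible word $a$ with $|a|\le n$ and $a_1\ge1$, and ``admissible'' means $a$-admissible. The numbers $T_k$ are then positive and non-decreasing. Let $\rho\in(0,1]$ be the positive solution of $A(\rho)=1$. For a word $v$ of length $h\le N\le n$ we define
$$\Phi_N(v)=\sum_{j=1}^h v_jT_{N-j}=[X^N]\,\frac{\sum_j v_jX^j}{1-A(X)}.$$
By Lemma~\ref{lem:coeff}, both $T_N$ and $\Phi_N(v)$ can be computed in $\Oh(N\log^2n)$ time. We begin with three standard properties of such systems.

\begin{fact}\label{fct:tail}
Let $v$ be an admissible word of length $h\le N$. For $0\le j\le h$,
$$\sum_{i=j+1}^h v_iT_{N-i}\le T_{N-j}\qquad\text{and}\qquad\sum_{i=j+1}^h v_i\rho^i\le\rho^j.$$
Moreover, $\Phi_N(v)\le\Phi_N(v')$ for every word $v'\ge v$ of length $h$.
\end{fact}
\begin{proof}
Let $\omega_i$ stand for $T_{N-i}$ or for $\rho^i$. In both cases $\sum_{i=1}^{h-j}a_i\omega_{j+i}\le\omega_j$. We use downward induction on $j$. If $v[j+1,h]=a_{(h-j)}$, we are done. Otherwise $v[j+1,h]$ starts with a block of some length $k$. This block contributes at most $\sum_{i=1}^ka_i\omega_{j+i}-\omega_{j+k}$, and the rest contributes at most $\omega_{j+k}$ by induction.

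For the last statement, apply the first inequality at the first position $j$ where $v$ and $v'$ differ.
\end{proof}

Let us put
$$t_k=T_k\rho^k,\qquad q_j=\sum_{i>j}a_i\rho^i,\qquad R(X)=\sum_{j\ge0}q_jX^j.$$
Then $q_0=1$, and $q_j\le\rho^j$ by Fact~\ref{fct:tail} for $v=a$. Comparing coefficients, we get
\begin{equation}\label{eq:R}
1-A(\rho X)=(1-X)R(X),\qquad\text{and hence}\qquad\sum_{k\ge0}t_kX^k=\frac1{(1-X)R(X)}.
\end{equation}

\begin{fact}\label{fct:growth}
For every $k\ge0$ we have $\frac1{k+1}\le t_k\le1$.
\end{fact}
\begin{proof}
By~\eqref{eq:R}, $\sum_{j=0}^kq_jt_{k-j}=1$. The first summand is $t_k$, and each summand lies between $0$ and $\rho^kT_{k-j}\le t_k$.
\end{proof}

Let $1\le h\le N$ and let $y$ be an integer with $0\le y<T_N$. The \emph{greedy word} $G(y,N,h)=v_1\cdots v_h$ is defined by
$$y_0=y,\qquad v_j=\floor{y_{j-1}/T_{N-j}},\qquad y_j=y_{j-1}\bmod T_{N-j}.$$

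\begin{fact}\label{fct:greedy}
The word $v^*=G(y,N,h)$ is admissible, and $0\le y-\Phi_N(v^*)<T_{N-h}$. An admissible word $v$ of length $h$ satisfies $v\le v^*$ if and only if $\Phi_N(v)\le y$.
\end{fact}
\begin{proof}
We have $0\le y_j<T_{N-j}$ for all $j$, and $y_h=y-\Phi_N(v^*)$. Suppose that $v^*[j+1,h]>a_{(h-j)}$, with the first difference at the $k$-th letter. Fact~\ref{fct:tail}, applied to $a_{(N-j)}$, gives
$$y_j\ge\sum_{i=1}^ka_iT_{N-j-i}+T_{N-j-k}\ge\sum_{i=1}^{N-j}a_iT_{N-j-i}=T_{N-j},$$
a contradiction. So $v^*$ is admissible; in particular, its digits belong to $\Sigma$. If $v\le v^*$, then $\Phi_N(v)\le y$ by Fact~\ref{fct:tail}. If $v>v^*$, then $\Phi_N(v)>y$ by the greedy choice of the first digit where they differ.
\end{proof}

Two admissible words with almost equal values may differ at an early position, as $0999$ and $1000$ do in the decimal system. So an approximate computation need not yield any correct digits. The next lemma shows that its result can nevertheless be repaired with few exact comparisons.

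\begin{lemma}\label{lem:correct}
Let $\tilde v\le v^*$ be admissible words of length $h\le n$ such that
$$\Phi_N(v^*)-\Phi_N(\tilde v)\le B\,T_{N-h}$$
for some $N\ge h$ and $B\ge2$. Suppose that we know $\tilde v$ and can test whether $v\le v^*$ for any admissible word $v$ of length $h$. Then $v^*$ can be found with $\Oh(\log n\log B)$ tests and $\Oh(h)$ further time per test. The algorithm does not need to know $N$ or $B$.
\end{lemma}
\begin{proof}
We maintain an admissible word $v\le v^*$, initially $\tilde v$, and work in rounds. For each position $j$ that ends a block in the factorization of $v$, let
$$v^{[j]}=v_{(j-1)}\,(v_j+1)\,0^{h-j}.$$
This word is admissible by Fact~\ref{fct:blocks}\ref{it:parse}. If $v=v^*$, then no $v^{[j]}$ passes the test. Otherwise, let $p$ be the first position where $v$ and $v^*$ differ. Since $v_p<v^*_p$, Fact~\ref{fct:blocks}\ref{it:parse} shows that $p$ ends a block of $v$. Moreover, $v^{[j]}\le v^*$ if and only if $j\ge p$. So a binary search with $\Oh(\log n)$ tests finds $p$ or certifies that $v=v^*$.

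Next, $v^*_p$ is the largest $c$ such that $v_{(p-1)}c\,0^{h-p}$ is admissible and passes the test. We find it by exponential search starting from $v_p$, in $\Oh(1+\log(v^*_p-v_p))$ steps. The round ends with setting $v:=v^*_{(p)}0^{h-p}$.

From now on let $p$ be the position found in the first round. Each later round, except for the last one, finds one non-zero letter of $v^*[p+1,h]$. Put $s_j=\sum_{i=j+1}^hv^*_iT_{N-i}$. As $\Phi_N(\tilde v)\le\Phi_N(\tilde v^{[p]})$, we have
$$(v^*_p-\tilde v_p-1)\,T_{N-p}+s_p\le B\,T_{N-h}.$$
Thus $v^*_p-\tilde v_p\le B+1$ and $s_p\le BT_{N-h}$. By Fact~\ref{fct:tail},
$$s_{j-1}=v^*_jT_{N-j}+s_j\ge(v^*_j+1)s_j.$$
For the last non-zero letter $v^*_j$ we use instead the bound $s_{j-1}\ge\frac12(v^*_j+1)T_{N-h}$. Together these give $\prod_{j>p}(v^*_j+1)\le2B$. Hence there are $\Oh(\log B)$ rounds, and the exponential searches take $\Oh(\log B)$ steps in total.
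\end{proof}

\section{Computing Greedy Words in Near-Linear Time}\label{sec:greedy}
In this section we also assume that the letters of $a$ sum up to at least $2$. Let $g\le n$ be the smallest index with $a_1+\cdots+a_g\ge2$, and let $L=\lceil\log_2n\rceil$. We have $1=A(\rho)\ge\rho+\rho^g$, so
\begin{equation}\label{eq:g}
\rho^g\le1-\rho\qquad\text{and}\qquad\rho^g\le\tfrac12.
\end{equation}

We would like to find $h$ leading digits in time close to $h$, even if $N$ is much larger. This requires the ratios $T_{N-j}/T_N$ to converge quickly as $N$ grows. By~\eqref{eq:R}, the speed of convergence is governed by the zeros of $R$. The difficult case is that of large $g$, when $\rho$ is close to $1$. The following lemma shows that even then we lose only a polylogarithmic factor.

\begin{lemma}\label{lem:gap}
There is an absolute constant $c_0>0$ such that, for $\eta=c_0/L^3$, we have $|R(\zeta)|\ge c_0/L$ for all complex $\zeta$ with $|\zeta|\le\rho^{-\eta}$.
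\end{lemma}
\begin{proof}
If $\rho\le\frac19$ and $|\zeta|\le\rho^{-1/2}$, then $q_j\le\rho^j$ gives $|R(\zeta)|\ge1-\sum_{j\ge1}3^{-j}=\frac12$. So assume that $\rho>\frac19$. Put $\kappa=1-\rho$ and $\Lambda=g\kappa$.

\begin{claim}
We have $\frac12\le\Lambda\le3L$ and $R(1)\ge\Lambda$. Moreover, $|R'(\zeta)|\le20g\Lambda$ for $|\zeta|\le2^{1/(2g)}$.
\end{claim}
\begin{proof}
We have $q_j\le1-a_1\rho\le\kappa$ for $j\ge1$. By the definition of $g$, we have $q_j=\kappa$ for $1\le j<g$. Hence $R(1)\ge1+(g-1)\kappa\ge\Lambda$.

By~\eqref{eq:g}, $\Lambda=g(1-\rho)\ge1-\rho^g\ge\frac12$. Consequently,
$$\tfrac1{2g}\le\kappa\le q_{g-1}\le\rho^{g-1}\le e^{-\kappa(g-1)},$$
which gives $\Lambda\le1+\ln(2g)\le3L$.

Next, $q_j\le2\kappa\,2^{-j/g}$ for all $j\ge1$. For $j\le g$ this follows from $q_j\le\kappa$. For $j>g$ it follows from $q_j\le\rho^g\rho^{j-g}$ and~\eqref{eq:g}. Since $\sum_{j\ge1}je^{-sj}\le s^{-2}$ for $s>0$, for $|\zeta|\le2^{1/(2g)}$ we obtain
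\[|R'(\zeta)|\le2\kappa\sum_{j\ge1}j\,2^{-j/(2g)}\le2\kappa\Bigl(\frac{2g}{\ln2}\Bigr)^2\le20g\Lambda.\qedhere\]
\end{proof}

First let $|\zeta|=1$, and put $\theta=|1-\zeta|$. If $\theta\le\frac1{40g}$, then the claim gives $|R(\zeta)|\ge\Lambda/2\ge\frac14$. Suppose that $\theta>\frac1{40g}$. The polynomial $A(\rho X)-\rho X$ has non-negative coefficients with sum $\kappa$, and $|1-\rho\zeta|^2=\kappa^2+\rho\theta^2$. Therefore
$$|1-A(\rho\zeta)|\ge\sqrt{\kappa^2+\rho\theta^2}-\kappa\ge\frac{\rho\theta^2}{2\kappa+\theta}.$$
Dividing by $\theta$ and using~\eqref{eq:R}, we get
$$|R(\zeta)|\ge\frac{\rho}{1+2\kappa/\theta}\ge\frac1{9(1+80\Lambda)}\ge\frac1{800\Lambda}.$$
So $|R|\ge1/(800\Lambda)$ on the whole unit circle. For $|\zeta|<1$ we have $|A(\rho\zeta)|<1$, and hence $R(\zeta)\ne0$. By the maximum principle for $1/R$, the same bound holds on the closed unit disc.

Let $\xi=1/(32000\,g\Lambda^2)$. Then $1+\xi\le2^{1/(2g)}$, so for $|\zeta|\le1+\xi$ the claim gives
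$$|R(\zeta)|\ge\frac1{800\Lambda}-20g\Lambda\xi=\frac1{1600\Lambda}.$$
Finally, $\ln(1/\rho)\le\kappa/\rho\le9\Lambda/g$. Thus $\rho^{-\eta}\le e^{\xi/2}\le1+\xi$ whenever $\eta\le1/(576000\,\Lambda^3)$. As $\Lambda\le3L$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:scale}
There is an absolute integer constant $K\ge1$ with the following property. Let $M(h)=KL^3(h+gL)$. If $M=M(h)\le N\le n$, then every admissible word $v$ of length $h$ satisfies
$$\left|\frac{\Phi_N(v)}{T_N}-\frac{\Phi_M(v)}{T_M}\right|\le\frac{T_{M-h}}{T_M}.$$
\end{lemma}
\begin{proof}
By~\eqref{eq:R}, $t_k-t_{k-1}=[X^k]\,1/R(X)$ for $k\ge1$. Cauchy's estimate and Lemma~\ref{lem:gap} give $|t_k-t_{k-1}|\le(L/c_0)\rho^{\eta k}$. Let $K'=c_0(K-1)$, and assume that $K'\ge1$. We have $\eta(M-h)\ge K'(h+gL)$, and $\rho^{gL}\le1/n$ by~\eqref{eq:g}. Hence $\rho^{\eta(M-h)}\le n^{-K'}\rho^h$.

Now let $M-h\le k,k'\le n$. Adding up at most $n$ differences and using Fact~\ref{fct:growth}, we get
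$$\left|\frac{t_k}{t_{k'}}-1\right|\le n(n+1)\,\frac{L}{c_0}\,n^{-K'}\rho^h\le\frac{\rho^h}4,$$
provided that the constant $K$ is large enough. Thus
$$\left|\frac{T_{k-j}}{T_k}-\rho^j\right|\le\frac{\rho^{j+h}}4\qquad\text{for $k\in\{M,N\}$ and $0\le j\le h$}.$$
By Fact~\ref{fct:tail}, $\sum_jv_j\rho^j\le1$. So both $\Phi_N(v)/T_N$ and $\Phi_M(v)/T_M$ are within $\rho^h/4$ of this sum, and they differ by at most $\rho^h/2$. On the other hand, $T_{M-h}/T_M\ge\frac34\rho^h$.
\end{proof}

\begin{lemma}\label{lem:greedy}
For $1\le h\le N\le n$ and $0\le y<T_N$, the word $G(y,N,h)$ can be computed in $\Oh(n\log^3n+h\log^7n)$ time.
\end{lemma}
\begin{proof}
We compute $g$ once and run the following algorithm. Here $\textsc{Correct}(\tilde v)$ is the procedure of Lemma~\ref{lem:correct} with the test $\Phi_N(v)\le y$. By Fact~\ref{fct:greedy}, this is a valid test for $v^*=G(y,N,h)$.

\begin{center}\fbox{\begin{minipage}{0.85\textwidth}
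\textbf{Algorithm} $\textsc{Greedy}(y,N,h)$
\begin{enumerate}[label={\arabic*.}]
\item \textbf{if} $h=1$ \textbf{then return} $\floor{y/T_{N-1}}$
\item \textbf{if} $h<g$ \textbf{then return} $\textsc{Correct}(0^h)$
\item $M:=\min(N,M(h))$;\quad $h_1:=\lceil h/2\rceil$
\item \textbf{if} $M=N$ \textbf{then} $y':=y$ \textbf{else} $y':=\max(0,\floor{yT_M/T_N}-T_{M-h})$
\item $v':=\textsc{Greedy}(y',M,h_1)$
\item $v'':=\textsc{Greedy}(y'-\Phi_M(v'),\,M-h_1,\,h-h_1)$
\item \textbf{return} $\textsc{Correct}(v'v'')$
\end{enumerate}
\end{minipage}}\end{center}

We show that each call of \textsc{Correct} meets the assumptions of Lemma~\ref{lem:correct} with $B=3$. In line~2 we have $T_0=\cdots=T_h=1$, so $\Phi_h(v^*)\le T_0$ by Fact~\ref{fct:tail}.

Consider line~7. Since $0\le y'<T_M$, induction shows that $\tilde v=v'v''$ equals $G(y',M,h)$. If $M=N$, then $\tilde v=v^*$, so let $M<N$. If $y'=0$, then $\tilde v=0^h\le v^*$. If $y'>0$, then Lemma~\ref{lem:scale} gives
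$$\frac{\Phi_N(\tilde v)}{T_N}\le\frac{y'+T_{M-h}}{T_M}\le\frac y{T_N},$$
and again $\tilde v\le v^*$. Applied to $v^*$, the same lemma gives $\Phi_M(v^*)\le yT_M/T_N+T_{M-h}$. The left-hand side is an integer, so it is at most $y'+2T_{M-h}$. As $\Phi_M(\tilde v)>y'-T_{M-h}$, we conclude that $\Phi_M(v^*)-\Phi_M(\tilde v)\le3T_{M-h}$.

It follows that the algorithm is correct. Apart from recursion, a call uses Lemma~\ref{lem:coeff} $\Oh(\log n)$ times with indices at most $N$, and it makes $\Oh(1)$ other multiplications and divisions on integers of $\Oh(N)$ machine words. This takes $\Oh(N\log^3n)$ time, which is $\Oh(n\log^3n)$ for the initial call.

Every other call has $N\le M(h')$, where $h'$ is the length parameter of its parent. A parent has $h'\ge\max(2,g)$, so its children have length parameters at least $g/3$. Hence there are $\Oh(h/g)$ parents. The recursion has depth $\Oh(L)$, so their parameters $h'$ sum up to $\Oh(hL)$. The sum of $M(h')$ over all parents is therefore $\Oh(hL^4)$, and the non-initial calls take $\Oh(h\log^7n)$ time in total.
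\end{proof}

\section{Unranking Lyndon Words in Near-Linear Time}\label{sec:unrank}
Fix one of the three weightings and a number $r$ with $0\le r<\Fall$ and $nr\in\mathbb{Z}$. There is a unique self-maximal word $a\in\Sigma^n$ such that
\begin{equation}\label{eq:target}
F(a)\le r<F(a)+\wt(a).
\end{equation}
In this section $a$ denotes this word, and our task is to find it. For every self-admissible word $b$ with $|b|\le n$,
\begin{equation}\label{eq:test}
b\le a_{(|b|)}\iff F(b)\le r.
\end{equation}
Indeed, if $b\le a_{(|b|)}$, then $\CC_n(b)\subseteq\CC_n(a)$. Otherwise $\CC_n(b)$ contains both $\CC_n(a)$ and the class of $a$.

Binary search with~\eqref{eq:test} would find the first letter of $a$ using $\Oh(\log\sigma)$ evaluations of $F$. For large alphabets we can do better.

\begin{lemma}\label{lem:first}
The letter $a_1$ can be found in $\Oh(n\log^3n+\log n\log\sigma)$ time.
\end{lemma}
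\begin{proof}
For a one-letter word $c$, Lemma~\ref{lem:formula} gives $nF(c)=\sum_{d\mid n}f(\frac nd)c^d$. This remains valid for $c=\sigma$ if we put $F(\sigma)=\Fall$. Hence $|nF(c)-c^n|\le nc^{n-1}$. It follows that $nF(c)\le(c+1)^n$, and that $nF(c)\ge(c-n)^n$ for $c\ge n$. Since $F(a_1)\le r<F(a_1+1)$, the number $s=(nr)^{1/n}$ satisfies $a_1-n\le s<a_1+2$.

We approximate $s$ by bisection over the integers $c\in[0,\sigma+1]$, comparing $c^n$ with $nr$ in floating-point arithmetic with relative error $\Oh(1/\sigma)$. Mantissas and exponents of $\Oh(1)$ machine words suffice, so repeated squaring performs a comparison in $\Oh(\log n)$ time. A comparison can be wrong only if $|c-s|=\Oh(1)$, and so we obtain $s$ up to an additive constant. This leaves $\Oh(n)$ candidates for $a_1$. We finish by binary search with~\eqref{eq:test} and Lemma~\ref{lem:F}.
\end{proof}

\begin{lemma}\label{lem:double}
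Suppose that $a_1\ge1$. Let $1\le m<n$ and $h=\min(m,n-m)$. Given $a_{(m)}$, one can find $a_{(m+h)}$ in $\Oh(n\log^4n+h\log^7n)$ time.
\end{lemma}
\begin{proof}
Let $u=a_{(m)}$, $v^*=a[m+1,m+h]$, and $N=n-m$. We use the numeration system of $u$, so $T_k$, $\rho$, $\Phi_N$, $G$, and admissibility now refer to $u$. The word $v^*$ is admissible, because $h\le m$. We shall find it with Lemma~\ref{lem:correct}, for which we need a test and a starting word.

\begin{claim}
An admissible word $v$ of length $h$ satisfies $v\le v^*$ if and only if $uv$ is self-admissible and $F(uv)\le r$.
\end{claim}
\begin{proof}
By~\eqref{eq:test}, it is enough to show that $uv$ is self-admissible when $v<v^*$. The suffixes of $v$ satisfy the required inequalities, since $v$ is admissible and $h\le m$. Let $j$ be the first position where $v$ and $v^*$ differ. For $1\le i<m$ we have
$$u[i+1,m]\,v_{(j)}<a[i+1,m+j]\le a_{(m+j-i)}=(uv)_{(m+j-i)},$$
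which settles the remaining proper suffixes of $uv$.
\end{proof}

By Lemmas~\ref{lem:round} and~\ref{lem:F}, this test takes $\Oh(n\log^2n)$ time. It remains to find a starting word $\tilde v$ with $B=\Oh(n^2)$, as the correction then takes $\Oh(n\log^4n)$ time.

If $T_m<n$, we take $\tilde v=0^h$. This works because $\Phi_h(v^*)\le T_h<nT_0$ by Fact~\ref{fct:tail}.

Assume now that $T_m\ge n$. Then $\rho^m\le1/n$ by Fact~\ref{fct:growth}. In particular $\rho<1$, so the letters of $u$ sum up to at least $2$ and Lemma~\ref{lem:greedy} applies. Let $\tau\le\rho$ be the positive solution of $\sum_{i=1}^na_i\tau^i=1$. Facts~\ref{fct:tail} and~\ref{fct:growth}, used for the whole word $a$, give
\begin{equation}\label{eq:tau}
\sum_{i>j}a_i\tau^i\le\tau^j\qquad\text{and}\qquad T_k\le T_k(a)\le\tau^{-k}.
\end{equation}
The numbers $\tau$ and $\rho$ are close to each other:
$$\frac\tau\rho=\frac\tau\rho\sum_{i\le m}a_i\rho^i\ge\sum_{i\le m}a_i\tau^i\ge1-\tau^m\ge1-\frac1n.$$
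So for $k<n$ we have $\tau^{-k}\le3\rho^{-k}\le3nT_k$, again by Fact~\ref{fct:growth}.

By Lemma~\ref{lem:linear},
$$r-F(u)-\Phi_N(v^*)=\bigl(r-F(a)\bigr)+\sum_{i=m+h+1}^na_iT_{n-i}+E.$$
The three terms on the right are non-negative. The first one is smaller than $1$ by~\eqref{eq:target}. By~\eqref{eq:tau}, the second one is at most $\tau^{m+h-n}=\tau^{-(N-h)}$, and
$$E\le n\,\tau^{-n}\Bigl(\sum_{i>m}a_i\tau^i\Bigr)^2\le n\,\tau^{2m-n}\le n\,\tau^{-(N-h)}.$$
With $\Delta=6n^2T_{N-h}$, we thus have
$$0\le r-F(u)-\Phi_N(v^*)<(n+2)\,\tau^{-(N-h)}\le\Delta.$$

We set $y=\max(0,\floor{r-F(u)}-\Delta)$. Then $y\ge\Phi_N(v^*)-\Delta$. Moreover, $y=0$ or $y<\Phi_N(v^*)\le T_N$. In both cases $\tilde v=G(y,N,h)$ is defined, and $\tilde v\le v^*$ by Fact~\ref{fct:greedy}. The same fact gives
$$\Phi_N(v^*)-\Phi_N(\tilde v)\le(y+\Delta)-(y-T_{N-h})=(6n^2+1)\,T_{N-h}.$$
Lemma~\ref{lem:greedy} computes $\tilde v$ within the claimed time.
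\end{proof}

\begin{lemma}\label{lem:invert}
The word $a$ satisfying~\eqref{eq:target} can be found in $\Oh(n\log^7n+\log n\log\sigma)$ time.
\end{lemma}
\begin{proof}
We find $a_1$ using Lemma~\ref{lem:first}. If $a_1=0$, then $a=0^n$. Otherwise we apply Lemma~\ref{lem:double} for $m=1,2,4,\ldots$ There are $\Oh(\log n)$ applications, and their parameters $h$ sum up to $n-1$.
\end{proof}

\begin{theorem}\label{thm:unrank}
The $k$-th smallest Lyndon word of length $n$, as well as the $k$-th smallest necklace of length $n$, can be found in $\Oh(n\log^7n+\log n\log\sigma)$ time on the word RAM.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:invert} with the first or the second weighting and with $r=\Fall-k$. Then $\wt(a)=1$ and $F(a)=r$. So $\overline{a}$ is a Lyndon word (a necklace, respectively), and exactly $\Fall-k$ such words are larger.
\end{proof}

\section{Decoding and Accessing Minimal de Bruijn Sequence}\label{sec:db}
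For $w\in\Sigma^n$, let $S(w)=|\{x\in\Sigma^n:\minrot{x}<w\}|$. For the third weighting, $S(w)$ equals $n\,\Rank(w)$, decreased by the size of the class of $w$ if $w$ is a necklace. So Theorem~\ref{thm:rank} computes $S(w)$. The length of a primitive root is the size of the corresponding class. Hence, in the decomposition of $\dB_n$, the root of a necklace $\nu$ starts at position $S(\nu)+1$, as observed in~\cite{KRR}.

The decoding algorithm of~\cite{KRR} spends quadratic time also on finding neighbouring necklaces. The following form of the case analysis of Fredricksen and Maiorana~\cite{FM} (see also~\cite{KRR,SW,GIJS}) makes this step unnecessary. Note that the last two necklaces are $(z-1)z^{n-1}$ and $z^n$. So $\dB_n$ ends with $z^n$, and $\pos(z^n)=\sigma^n-n+1$.

\begin{lemma}\label{lem:pos}
Let $w\in\Sigma^n$ and $w\ne z^n$. Write $w=(\alpha\beta)^d$, where $\alpha$ is non-empty and $\lambda=\beta\alpha$ is a Lyndon word. Let $j=|\alpha|$ and $y=\lambda^{d-1}\beta$.
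\begin{enumerate}[label={(\alph*)}]
\item\label{it:inner} If $\alpha\ne z^j$, then $\pos(w)=S(\lambda^d)+|\beta|+1$.
\item\label{it:border} If $\alpha=z^j$, then $\pos(w)\equiv S(y0^j)-j+1\pmod{\sigma^n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $w=\alpha y$ and $\lambda^d=y\alpha$. Since $w\ne z^n$, the first letter of $\lambda$ is smaller than $z$. By Fact~\ref{fct:trunc} and complementation, overwriting a suffix of a necklace with letters $z$ gives a necklace.

\ref{it:inner} For empty $\beta$, the statement says that each necklace $\nu\ne z^n$ occurs at position $S(\nu)+1$. We use downward induction on the necklace $\lambda^d$. It suffices to show that the root $\lambda$ is followed in $\dB_n$ by $y$, so assume that $y$ is non-empty. The word $yz^j$ is a necklace larger than $y\alpha$. Hence the necklace that follows $y\alpha$ starts with $y$, and in particular it is not $z^n$. By induction, it occurs directly after $\lambda$.

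\ref{it:border} Let $\nu$ be the smallest necklace with prefix $y$. Then $\nu\le\lambda^d<z^n$ and $S(\nu)=S(y0^j)$. By~\ref{it:inner}, $y$ occurs at position $S(\nu)+1$, and we have to show that it is preceded there by $z^j$. If $\nu=0^n$, this holds because $\dB_n$ ends with $z^n$. Otherwise, let $\nu'$ be the necklace that precedes $\nu$, and let $y'=\nu'_{(n-j)}$. We have $y'<y$, so the necklace $y'z^j$ satisfies $\nu'\le y'z^j<\nu$. Thus $\nu'=y'z^j$. The root of $\nu'$ contains a letter other than $z$, so it is longer than $j$ and ends with $z^j$.
\end{proof}

\begin{example}
Let $\sigma=2$ and $w=11001$. Then $\alpha=11$ and $y=\beta=001$. The necklaces smaller than $00100$ are $00000$, $00001$, and $00011$. Hence $S(00100)=1+5+5=11$ and $\pos(w)=11-2+1=10$.
\end{example}

\begin{theorem}\label{thm:decode}
For every $w\in\Sigma^n$, the position of $w$ in $\dB_n$ can be computed in $\Oh(n\log^2n)$ time on the word RAM and in $\Oh(n)$ time on the unit-cost RAM.
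\end{theorem}
\begin{proof}
The position of $z^n$ is given above. For any other word, Fact~\ref{fct:basic} yields $\alpha$, $\beta$, and $d$ in $\Oh(n)$ time. By Lemma~\ref{lem:pos}, we then need a single value of $S$.
\end{proof}

\begin{theorem}\label{thm:access}
For $1\le k\le\sigma^n$, the $k$-th symbol of $\dB_n$ can be computed in $\Oh(n\log^7n+\log n\log\sigma)$ time on the word RAM.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:invert} with the third weighting and $r=(\sigma^n-k)/n$. Let $\lambda$ be the primitive root of the necklace $\overline{a}$. The roots of the larger necklaces have total length $nF(a)$, so $\lambda$ ends at position $p=\sigma^n-nF(a)$ of $\dB_n$. By~\eqref{eq:target}, $p-|\lambda|<k\le p$. We return the letter of $\lambda$ with index $|\lambda|-(p-k)$.
\end{proof}

\section{Conclusions}
Lyndon words and necklaces can be ranked in $\Oh(n\log^2n)$ time and unranked in $\Oh(n\log^7n+\log n\log\sigma)$ time on the word RAM. The same bounds hold for decoding and accessing the minimal de Bruijn sequence. On the unit-cost RAM with division, the complexity of ranking is $\Theta(n)$.

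The right powers of the logarithm on the word RAM remain open. By Proposition~\ref{prop:radix}, faster ranking over large alphabets would also beat the classical bound for radix conversion. For unranking we have not optimized the constants, and we do not know whether it can be made as fast as ranking.

\end{document}
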